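# Local Convergence of Douglas–Rachford and ADMM at Degenerate Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas–Rachford (DR) splitting and ADMM are known to converge linearly on many structured convex problems when their limit is non-degenerate. That limit is chosen by the algorithm, and it can be degenerate even if non-degenerate solutions exist. We assume quadratic growth at some solution, not necessarily the limit, and a quadratic remainder for the proximity operators. We show that DR then (i) converges either linearly or at the exact rate $1/k$; (ii) converges linearly whenever the primal or the dual solution is unique. For semidefinite and nuclear norm problems with a unique primal or dual solution, we characterize linear convergence from every starting point. One strictly complementary solution is sufficient. Uniqueness cannot be dropped: we give a strictly feasible semidefinite program with a strictly complementary solution on which ADMM has rate $1/k$ from an open set of starting points. Without the remainder condition, the rate in (ii) becomes $O(k^{-3/2})$, and partly smooth functions attain it.

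**Key words.** Douglas–Rachford, ADMM, Degeneracy, Partial Smoothness, Semidefinite Programming, Local Linear Convergence.

**AMS subject classifications.** 49J52, 65K05, 90C22, 90C25.

## 1 Introduction

### 1.1 Non-smooth optimization

We study the problem

$$\min_{x\in\mathbb R^n} G(x)+J(x) \tag{$\mathcal P$}$$

under two standing assumptions:

- **(H.1)** $G$ and $J$ are proper, convex and lower semi-continuous;
- **(H.2)** some pair $(\bar x,\bar y)$ satisfies $\bar y\in\partial J(\bar x)$ and $-\bar y\in\partial G(\bar x)$.

Such a pair is *non-degenerate*, or strictly complementary, if

$$\bar y\in\mathrm{ri}\,\partial J(\bar x)\quad\text{and}\quad-\bar y\in\mathrm{ri}\,\partial G(\bar x). \tag{ND}$$

### 1.2 Douglas–Rachford splitting

Replacing $(G,J)$ by $(\gamma G,\gamma J)$ reduces any step-size $\gamma$ to $1$, and we do so throughout. To each $z\in\mathbb R^n$ we attach

$$x=\mathrm{prox}_J(z),\quad y=z-x,\quad v=\mathrm{prox}_G(x-y),\quad \Delta(z)=v-x,\quad w=y+\Delta(z). \tag{1.1}$$

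Thus $y\in\partial J(x)$ and $-w\in\partial G(v)$. The relaxed and inexact DR iteration is

$$z_{k+1}=z_k+\lambda_k\Delta(z_k)+e_k, \tag{1.2}$$

where we always assume

- **(H.3)** $\lambda_k\in\,]0,2[$ and $\tau:=\inf_k\lambda_k(2-\lambda_k)>0$;
- **(H.4)** $\|e_k\|=O(\eta^k)$ for some $\eta\in[0,1[$.

The errors $e_k$ cover step-sizes with $|\gamma_k-\gamma|=O(\eta^k)$; see [19, Appendix A]. The sequence $z_k$ converges to a zero $z^\star$ of $\Delta$ [6]. We set $x^\star=\mathrm{prox}_J(z^\star)$ and $y^\star=z^\star-x^\star$. *Linear convergence* means $\|z_k-z^\star\|=O(\rho^k)$ for some $\rho<1$.

### 1.3 Contributions

The main theorem of Liang, Fadili and Peyré [19, Theorem 5.6] gives a local linear rate when $G$ and $J$ are partly smooth and (ND) holds *at the limit* $(x^\star,y^\star)$. One would like to need (ND) only at some solution, since that is a property of the problem. We determine how far this is possible.

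**Rates under quadratic growth** For arbitrary convex functions, primal and dual quadratic growth at some solution gives $\|z_k-z^\star\|=O(1/k)$. If the primal or the dual solution is unique, it gives $O(k^{-3/2})$ (Theorem 3.1).

**Local linear convergence** If the proximity operators have first-order expansions with quadratic remainder, DR is either linear or no faster than $1/k$ (Proposition 4.2). Together with the previous bounds, this yields our main result, Theorem 4.3: linear convergence with an explicit rate, without (ND) or an error bound at the limit. At non-degenerate limits the rate is that of [19], and it holds for the whole error rather than a projection of it.

**A characterization** Consider a semidefinite program (SDP) or a nuclear norm problem with a unique primal or dual solution. Every DR sequence converges linearly if and only if an error bound holds at one point in the relative interior of the fixed-point set (Theorem 5.2). In particular, one strictly complementary solution suffices.

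**Sharpness** The unrestricted statement "a non-degenerate solution and quadratic growth imply linear convergence" is false. The rate $1/k$ occurs for an SDP. The rate $k^{-3/2}$ occurs for partly smooth functions with a strongly convex sum (Section 6).

### 1.4 Relation to prior work

Linear convergence under an error bound (metric subregularity) at the limit is established in [2, 13]. Error bounds are also necessary for linear convergence with locally uniform constants [21, 14]. Our necessity result assumes no uniformity.

Kang, Jiang and Yang [16] prove linear convergence of ADMM for SDP when the limit is strictly complementary. Jiang [14] treats the primal–dual hybrid gradient method, and also gives an SDP on which it is sublinear. Ding, Lu and Yang [8] cover conic and composite programs, and Kang [15] covers exact Boolean moment relaxations. In each of these linear convergence results, the hypothesis is or implies an error bound at the limit. Ding and Yang [9] note that the standard methods need not select a strictly complementary limit, and they design a different algorithm that does. We keep the standard method and allow the error bound to fail.

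Several ingredients are borrowed. Our growth condition is a non-uniform version of those in [10, 8], and its verification under (ND) follows [8, 22, 24]. The cone of stalled directions in Section 4.1 appears for SDP in Kang and Yang [17], who study the second-order drift along it. The role of normal directions for Fejér monotone sequences is described in [5]. The slow orbits of Section 6 are built like attracting orbits of maps tangent to the identity [12].

**Paper organization** Section 2 introduces the growth conditions, and Section 3 derives rates from them. Section 4 treats linear convergence. Section 5 applies the results to SDP and ADMM, and Section 6 gives the examples. Longer proofs are in the appendices.

## 2 Preliminaries

We write $\mathrm P_S$ for the projector onto $S$ and $N_S$ for the normal cone. The letters $c,C$ denote positive constants that may change from line to line.

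### 2.1 Primal–dual structure

Let $\mu=\min(G+J)$. The pairs in (H.2) form a product $\mathcal X\times\mathcal Y$ of the primal and dual solution sets. For any such pair,

$$\mathcal X=\partial J^*(\bar y)\cap\partial G^*(-\bar y),\qquad \mathcal Y=\partial J(\bar x)\cap(-\partial G(\bar x)).$$

The zero set of $\Delta$ is $\mathcal Z=\mathcal X+\mathcal Y$, and the decomposition $\bar z=\bar x+\bar y$ is unique because $\bar x=\mathrm{prox}_J(\bar z)$. We put $d(z)=\mathrm{dist}(z,\mathcal Z)$.

The operator $-\Delta$ is firmly non-expansive, and $x,y,v,w$ are non-expansive functions of $z$ [4]. Replacing $(J,G)$ by $(J^*,G^*(-\cdot))$ preserves $\Delta$ and exchanges $(x,v)$ with $(y,w)$. We call this *duality*.

For $(\bar x,\bar y)\in\mathcal X\times\mathcal Y$, define the augmented Lagrangian gaps

$$\begin{aligned}\Phi_{\bar y}(x,v)&=J(x)+G(v)-\mu-\langle\bar y,x-v\rangle+\tfrac12\|x-v\|^2,\\ \Psi_{\bar x}(y,w)&=J^*(y)+G^*(-w)+\mu-\langle\bar x,y-w\rangle+\tfrac12\|y-w\|^2.\end{aligned}$$

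They are convex in their arguments and affine in their subscripts. They are at least $\frac12\|x-v\|^2$ and $\frac12\|y-w\|^2$, respectively.

**Lemma 2.1.** *For $\bar z=\bar x+\bar y\in\mathcal Z$ and the points (1.1),*

$$E_{\bar z}(z):=\langle\bar z-z,\Delta(z)\rangle=\Phi_{\bar y}(x,v)+\Psi_{\bar x}(y,w)\ge\|\Delta(z)\|^2. \tag{2.1}$$

*Consequently, for $\lambda\in\,]0,2[$,*

$$\|z+\lambda\Delta(z)-\bar z\|^2\le\|z-\bar z\|^2-\lambda(2-\lambda)E_{\bar z}(z). \tag{2.2}$$

**Proof.** We have $J(x)+J^*(y)=\langle x,y\rangle$ and $G(v)+G^*(-w)=-\langle v,w\rangle$. Substituting $v=x+\Delta(z)$ and $w=y+\Delta(z)$ gives (2.1). Expanding the square gives (2.2). □

### 2.2 Growth and error bounds

**Definition 2.2 (Quadratic growth).** Let $z^\star=x^\star+y^\star\in\mathcal Z$.

- *Primal growth* holds with $\hat y\in\mathcal Y$ if $\Phi_{\hat y}(x,v)\ge c\,\mathrm{dist}^2(x,\mathcal X)$ near $(x^\star,x^\star)$.
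- *Dual growth* holds with $\hat x\in\mathcal X$ if $\Psi_{\hat x}(y,w)\ge c\,\mathrm{dist}^2(y,\mathcal Y)$ near $(y^\star,y^\star)$.

We use three conditions of increasing strength:

- **(Q.0)** both hold, with some $\hat y$ and $\hat x$;
- **(Q.1)** in addition, one can take $\hat y=y^\star$ *or* $\hat x=x^\star$;
- **(Q.2)** one can take $\hat y=y^\star$ *and* $\hat x=x^\star$.

The *error bound* holds at $\bar z\in\mathcal Z$ if $d(z)\le C\|\Delta(z)\|$ near $\bar z$.

**Lemma 2.3.**

(i) *If primal growth holds with some $\hat y$, it holds with every point of $\mathrm{ri}\,\mathcal Y$, and dually. Hence (Q.0) implies (Q.1) if $x^\star\in\mathrm{ri}\,\mathcal X$ or $y^\star\in\mathrm{ri}\,\mathcal Y$, in particular if $\mathcal X$ or $\mathcal Y$ is a singleton.*

(ii) *The error bound at $z^\star$ implies (Q.2). The converse holds if $z^\star\in\mathrm{ri}\,\mathcal Z$.*

Part (ii) is a variant of the equivalence proved in [8]. See Section A for the proof.

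## 3 Rates under quadratic growth

**Theorem 3.1.** *Let (1.2) converge to $z^\star$.*

(i) *Under (Q.0), $\|z_k-z^\star\|=O(1/k)$.*

(ii) *Under (Q.1), $\|z_k-z^\star\|=O(k^{-3/2})$.*

(iii) *Under (Q.2), the convergence is linear.*

See Section B for the proof. It sums (2.2) at the point $\hat x+\hat y$, which the iterates need not approach.

## 4 Local linear convergence

### 4.1 First-order model of the iteration

Suppose $\Delta$ has a directional derivative $\Delta'$ at $z^\star$. Since $\Delta$ is Lipschitz, $\Delta(z^\star+h)=\Delta'(h)+o(\|h\|)$. Our regularity condition is

$$\Delta(z^\star+h)=\Delta'(h)+O(\|h\|^2). \tag{R}$$

It holds if $\mathrm{prox}_J$ and $\mathrm{prox}_G$ have such expansions at $z^\star$ and $x^\star-y^\star$, respectively. The map $\Delta'$ is positively homogeneous but in general not linear. Define

$$M_\lambda=\mathrm{Id}+\lambda\Delta',\qquad\mathcal C=\{u:\Delta'(u)=0\},\qquad m(h)=\max\{\langle h,u\rangle:u\in\mathcal C,\ \|u\|\le1\}.$$

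The function $m$ is $1$-Lipschitz, and $0\le m(h)\le\|h\|$. Let $\Omega=\{h:M_\lambda^j(h)\to0\}$ and

$$\rho_\lambda=\lim_{j\to\infty}\Big(\sup_{h\in\Omega,\ \|h\|\le1}\|M_\lambda^j(h)\|\Big)^{1/j}.$$

The limit exists by submultiplicativity.

**Lemma 4.1.** *There is $\theta_0<1$ such that, whenever $\lambda(2-\lambda)\ge\tau$:*

(i) *$m(M_\lambda h)\ge m(h)$ for all $h$;*

(ii) *$\|M_\lambda h\|\le\theta_0\|h\|$ if $m(h)\le\frac56\|h\|$;*

(iii) *$\rho_\lambda\le\theta_0$.*

**Proof.** As a pointwise limit of firmly non-expansive maps, $-\Delta'$ is firmly non-expansive. For $u\in\mathcal C$ and $s\ge0$, this gives

$$\langle\Delta'(h),su-h\rangle\ge\|\Delta'(h)\|^2.$$

Letting $s\to\infty$ yields $\langle\Delta'(h),u\rangle\ge0$, which proves (i).

Taking $s=0$ yields $\|M_\lambda h\|^2\le\|h\|^2-\tau\|\Delta'(h)\|^2$. The compact set $\{\|h\|=1,\ m(h)\le5/6\}$ misses $\mathcal C$, so $\|\Delta'\|$ is bounded away from zero on it. This proves (ii).

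By (i), $m$ vanishes on the invariant set $\Omega$. So (ii) implies (iii). □

### 4.2 Local linear convergence

**Proposition 4.2 (A gap in the possible rates).** *Under (R) alone, either $z_k$ converges linearly or $\liminf_k k\|z_k-z^\star\|>0$.*

See Section C.1 for the proof.

**Theorem 4.3 (Local linear convergence of DR).** *Let (1.2) converge to $z^\star$.*

(i) *Under (Q.0) and (R), either the convergence is linear, or $c/k\le\|z_k-z^\star\|\le C/k$ for all large $k$.*

(ii) *Under (Q.1) and (R), the convergence is linear. In particular, this is so under (Q.0) and (R) if the primal or the dual solution is unique.*

(iii) *Suppose $\lambda_k\to\lambda$. Suppose also that (R) holds and the convergence is linear, or that (Q.2) holds and $\Delta'$ exists. Then*

$$\|z_k-z^\star\|=O(\rho^k)\quad\text{for every }\rho\in\,]\max\{\eta,\rho_\lambda\},1[.$$

**Proof.** Claims (i) and (ii) combine Proposition 4.2 with Theorem 3.1(i) and (ii). Claim (iii) is proved in Section C.2. □

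### 4.3 Partly smooth functions

A convex function $F$ is *partly smooth* at $x$ relative to a $C^2$-manifold $\mathcal M$ [18] if:

- $F|_{\mathcal M}$ is $C^2$ near $x$;
- the tangent space $T^F$ of $\mathcal M$ at $x$ is the orthogonal complement of the subspace parallel to $\partial F(x)$;
- $\partial F$ is continuous at $x$ along $\mathcal M$.

Let $G,J$ be partly smooth at $x^\star$, with (ND) at $(x^\star,y^\star)$. Then both proximity operators are differentiable at the relevant points [7], and $M_\lambda$ is the matrix of [19, (5.4)]. Its powers converge to a projector $M^\infty$.

**Corollary 4.4.** *In this setting, assume primal growth and $\lambda_k\to\lambda$. Then $\|z_k-z^\star\|=O(\rho^k)$ for every $\rho\in\,]\max\{\eta,\rho(M_\lambda-M^\infty)\},1[$.*

See Section C.3 for the proof.

**Remark 4.5.**

(i) Primal growth is automatic if $M^\infty=0$ or if both functions are locally polyhedral, because the error bound then holds. These are the cases in which [19] bounds the whole error.

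(ii) Theorem 5.6(i) of [19], in the version cited, asserts this rate for $(\mathrm{Id}-M^\infty)(z_k-z^\star)$ with no growth assumption. Some assumption is needed even for that claim. Take $G=0$, $J(a,b)=e^{a^4+b}-b$ and $\lambda_k\equiv1$. Then $z_{k+1}=\mathrm{prox}_J(z_k)$, $z^\star=0$ and $M_1=\mathrm{diag}(1,1/2)$. Writing $z_k=(a_k,b_k)$, the projected error is $(0,b_k)$. The optimality conditions read

$$a_k=a_{k+1}\big(1+4a_{k+1}^2e^{a_{k+1}^4+b_{k+1}}\big),\qquad a_{k+1}^4=\log(1+b_k-b_{k+1})-b_{k+1}.$$

If $a_0\ne0$, the first gives $a_{k+1}/a_k\to1$. The second then shows that $b_k$ cannot decay geometrically.

### 4.4 A necessary condition

**Theorem 4.6.** *Let $\Delta$ be directionally differentiable at $\hat z\in\mathrm{ri}\,\mathcal Z$, and suppose the error bound fails at $\hat z$. Fix $\lambda_k\equiv\lambda\in\,]0,2[$ and $e_k\equiv0$. Then there are starting points arbitrarily close to $\hat z$ from which DR does not converge linearly.*

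See Section C.4 for the proof. In particular, if $x^\star\in\mathrm{ri}\,\mathcal X$, the growth assumption of Corollary 4.4 is necessary for all nearby sequences to converge linearly.

## 5 Semidefinite programs, nuclear norm and ADMM

Let $\mathscr S$ be the class of finite separable sums of the following functions and their conjugates:

- polyhedral functions;
- convex quadratic functions;
- the indicator function of the positive semidefinite cone;
- positive multiples of the nuclear norm.

This class contains the $\ell_1$, $\ell_\infty$, $\ell_{1,2}$ and nuclear norms and anisotropic total variation, which are the examples of [19]. An SDP has the form ($\mathcal P$) with $G,J\in\mathscr S$: take $J$ to be the indicator of the cone, and $G$ the linear cost plus the indicator of the affine constraints.

**Lemma 5.1.** *Let $F\in\mathscr S$ and $\bar y\in\partial F(\bar x)$.*

(i) *On bounded sets, $F(x)+F^*(\bar y)-\langle x,\bar y\rangle\ge c\,\mathrm{dist}^2(x,\partial F^*(\bar y))$.*

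(ii) *$\partial F^*(\bar y)=\{x:\mathcal L(x)\succeq0\}$ for an affine symmetric-matrix-valued map $\mathcal L$.*

(iii) *$\bar y\in\mathrm{ri}\,\partial F(\bar x)$ if and only if $\bar x\in\mathrm{ri}\,\partial F^*(\bar y)$.*

(iv) *At every point, $\mathrm{prox}_F$ has a first-order expansion with quadratic remainder, as in (R).*

These facts are essentially known [22, 23, 24]. Section D.1 gives a proof. Consider now the condition

- **(E)** the error bound holds at some point of $\mathrm{ri}\,\mathcal Z$.

**Theorem 5.2.** *Let $G,J\in\mathscr S$.*

(i) *If some solution pair satisfies (ND), then (E) holds.*

(ii) *Under (E), every sequence (1.2) converges either linearly or at the exact rate $1/k$. The second case is possible only if $x^\star\notin\mathrm{ri}\,\mathcal X$ and $y^\star\notin\mathrm{ri}\,\mathcal Y$.*

(iii) *Suppose the primal solution is unique, or the dual solution is unique, or $J$ is the $\ell_{1,2}$-norm and $G$ is polyhedral or quadratic. Then every sequence (1.2) converges linearly if and only if (E) holds.*

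See Section D.2 for the proof.

ADMM is DR applied to a dual problem [11]. For an SDP with primal variable $X$, dual slack $S$ and penalty $\sigma$, the classical ADMM is (1.2) with $\lambda_k\equiv1$ in the variable $z=X-\sigma S$ [16, Section 1].

**Corollary 5.3 (ADMM for SDP).** *Suppose an SDP has a strictly complementary solution. For every penalty and starting point, the ADMM iterates $(X_k,S_k)$ converge either linearly or at the exact rate $1/k$. They converge linearly if the optimal $X$ or the optimal $S$ is unique.*

**Remark 5.4.** The error bound can fail at the limit in this corollary. Consider the $2\times2$ feasibility problem $X\succeq0$, $X_{11}=1$, $X_{22}=0$. It has the unique solution $\mathrm{diag}(1,0)$, and (ND) holds with $\bar y=\mathrm{diag}(0,-1)$. With $\lambda_k\equiv1/2$ and $z_0=\mathrm{Id}$, the limit is $z^\star=\mathrm{diag}(1,0)$. Adding $p$ to the off-diagonal entries of $z^\star$ gives $d(z)=\sqrt2|p|$ but $\|\Delta(z)\|=O(p^2)$.

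## 6 Sharpness

In this section $\lambda_k\equiv1$ and $e_k\equiv0$. Consider the SDP in two symmetric $2\times2$ blocks

$$\min_{A,B\succeq0}B_{11}\quad\text{s.t.}\quad A_{11}-4\sqrt2A_{12}+5B_{22}=1,\quad\sqrt2B_{12}=-4B_{11},\quad A_{22}=5B_{11}. \tag{6.1}$$

**Theorem 6.1 (Uniqueness cannot be dropped).** *Problem (6.1) and its dual are strictly feasible and have a strictly complementary solution. There is a nonempty open set of starting points from which DR, equivalently ADMM, satisfies*

$$\lim_{k\to\infty}k\|z_k-z^\star\|=14\sqrt7.$$

Next, on $\mathbb R^2$ and with $t_+=\max\{t,0\}$, let

$$J(p,q)=\tfrac12\big((|p|^{4/3}-q)_+\big)^2+\big(q+\tfrac12p^2\big)_+,\qquad G=\iota_{\{q=0\}}. \tag{6.2}$$

**Theorem 6.2 (Condition (R) cannot be dropped).** *The sum $G+J$ in (6.2) is strongly convex, and both functions are partly smooth at its minimizer. Some solution pair satisfies (ND), and (Q.1) holds at $z^\star=0$. From a nonempty open set of starting points,*

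$$ck^{-3/2}\le\|z_k\|\le Ck^{-3/2}\qquad(k\ge1).$$

See Section E for both proofs. Thus both exponents in Theorem 3.1 are optimal. We do not characterize the SDPs with non-unique primal and dual solutions on which the slow case occurs, and we do not claim that $\rho_\lambda$ is optimal at degenerate limits.

## A Proof of Lemma 2.3

(i) A point $\bar y\in\mathrm{ri}\,\mathcal Y$ can be written $t\hat y+(1-t)y'$ with $t\in\,]0,1]$ and $y'\in\mathcal Y$. Hence $\Phi_{\bar y}\ge t\Phi_{\hat y}$.

(ii) Assume the error bound. The convex function $f=\Phi_{y^\star}$ attains its minimum $0$ exactly on $\mathcal D=\{(\bar x,\bar x):\bar x\in\mathcal X\}$. By [1, Theorem 3.3], $f$ grows quadratically away from $\mathcal D$ near $(x^\star,x^\star)$ provided $\partial f$ is metrically subregular there. So take $(x,v)$ near $(x^\star,x^\star)$ and $(a,b)\in\partial f(x,v)$ of small norm $s$. Put $\delta=\mathrm{dist}((x,v),\mathcal D)$. We must show $\delta\le Cs$.

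Set $y=y^\star+a-(x-v)$ and $w=y-a-b$. Then $y\in\partial J(x)$ and $-w\in\partial G(v)$. The point $z=x+y$ is near $z^\star$, with $x=\mathrm{prox}_J(z)$ and $v=\mathrm{prox}_G(v-w)$. Therefore

$$\mathrm{dist}(x,\mathcal X)\le d(z)\le C\|\Delta(z)\|\le C(2\|x-v\|+\|y-w\|).$$

Convexity gives $\frac12\|x-v\|^2\le f(x,v)\le s\delta$. Hence $\delta\le C(s+\sqrt{s\delta})$, and so $\delta\le Cs$. Dual growth follows by duality.

Conversely, assume (Q.2) and $z^\star\in\mathrm{ri}\,\mathcal Z$. For $z$ near $z^\star$ and $p=\mathrm P_{\mathcal Z}z$, we have $2p-z^\star\in\mathcal Z$. Since $E$ is nonnegative and affine in its subscript,

$$c\,d(z)^2\le E_{z^\star}(z)\le2E_p(z)\le2d(z)\|\Delta(z)\|.\qquad\square$$

## B Proof of Theorem 3.1

Let $x_k,y_k,v_k,w_k$ be attached to $z_k$ by (1.1). For $\beta\in\,]\eta,1[$, put

$$h_k=z_k-z^\star,\qquad r_k=\|h_k\|+\beta^k.$$

All estimates below are for large $k$. By (2.2), $\|z_{k+1}-\bar z\|\le\|z_k-\bar z\|+\|e_k\|$ for every $\bar z\in\mathcal Z$. Taking $\bar z=z^\star$ shows that $r_k$ is nonincreasing. Taking $\bar z=\mathrm P_{\mathcal Z}z_k$ and passing to the limit along later iterates gives

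$$\|h_k\|\le2d(z_k)+C\eta^k. \tag{B.1}$$

For fixed $\bar z\in\mathcal Z$, summing (2.2) gives

$$\tau\sum_{j\ge k}E_{\bar z}(z_j)\le\|h_k\|^2+2\langle h_k,z^\star-\bar z\rangle+C\eta^k. \tag{B.2}$$

Under (Q.0), (2.1) gives $E_{\hat z}(z_k)\ge c\,d(z_k)^2$ for $\hat z=\hat x+\hat y$. In parts (i) and (ii) we take $\beta>\sqrt\eta$. Then (B.1) and (B.2) imply

$$\sum_{j\ge k}r_j^2\le C\big(r_k^2+\langle h_k,z^\star-\hat z\rangle_+\big). \tag{B.3}$$

We use a counting argument. *If $r_{k+N}>r_k/2$ always implies $N\le Cr_k^{-a}$, where $a>0$, then $r_k=O(k^{-1/a})$.* Indeed, $O(2^{ia})$ indices have $r_j\in\,]2^{-i-1},2^{-i}]$. Hence $O(\varepsilon^{-a})$ indices have $r_j>\varepsilon$, and we take $\varepsilon=r_k/2$.

**(i)** If $r_{k+N}>r_k/2$, then (B.3) gives $Nr_k^2/4\le Cr_k$. Apply the counting argument with $a=1$.

**(ii)** By duality we may assume $\hat x=x^\star$. We first show that some $\hat y\in\mathrm{ri}\,\mathcal Y$ satisfies

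$$b:=y^\star-\hat y\in N_{\mathcal Y}(y^\star).$$

Translate $y^\star$ to $0$ and work in the span of $\mathcal Y$, the case $\mathcal Y=\{0\}$ being trivial. If the interior of $\mathcal Y$ missed the cone $K=-N_{\mathcal Y}(0)$, some $u\ne0$ would satisfy $\langle u,\cdot\rangle\ge0$ on $\mathcal Y$ and $\langle u,\cdot\rangle\le0$ on $K$. The first property says $u\in K$, and the second then gives $u=0$. This contradiction proves the claim.

By Lemma 2.3(i), (B.3) holds with this $\hat y$, and $z^\star-\hat z=b$. Normality of $b$ gives

$$\langle y_k-y^\star,b\rangle\le\|b\|\,\mathrm{dist}(y_k,\mathcal Y).$$

Monotonicity of $\partial G$ gives $\langle v_k-x^\star,w_k-\hat y\rangle\le0$, so

$$\langle v_k-x^\star,b\rangle\le\langle v_k-x^\star,y^\star-w_k\rangle\le\|h_k\|^2.$$

By (2.1) and dual growth with $x^\star$, both $\mathrm{dist}(y_k,\mathcal Y)$ and $\|x_k-v_k\|$ are at most $C\sqrt{E_{z^\star}(z_k)}$. Since $h_k=(y_k-y^\star)+(v_k-x^\star)+(x_k-v_k)$, (B.3) becomes

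$$\sum_{j\ge k}r_j^2\le C\Big(r_k^2+\sqrt{E_{z^\star}(z_k)}\Big). \tag{B.4}$$

Suppose $r_{k+N}>r_k/2$ with $N\ge1$. By (B.2) with $\bar z=z^\star$, some index $j\in[k,k+N/2]$ has $E_{z^\star}(z_j)\le Cr_k^2/N$. Applying (B.4) at $j$ gives

$$Nr_k^2/8\le C\big(r_k^2+r_kN^{-1/2}\big).$$

Hence $N\le Cr_k^{-2/3}$, and the counting argument applies with $a=2/3$.

**(iii)** Now $\hat z=z^\star$, so (2.2) gives $\|h_k+\lambda_k\Delta(z_k)\|^2\le\|h_k\|^2-c\,d(z_k)^2$. By (B.1), either $d(z_k)\ge\|h_k\|/4$ or $\|h_k\|\le C\eta^k$. In both cases $\|h_{k+1}\|\le\theta_1\|h_k\|+C\eta^k$, with a fixed $\theta_1<1$. Therefore:

$$\text{for each }\beta\in\,]\eta,1[\text{ there is }\theta<1\text{ with }r_{k+1}\le\theta r_k\text{ for all large }k.\tag{B.5}$$

This implies linear convergence. □

## C Proofs of Section 4

### C.1 Proof of Proposition 4.2

We prove that (B.5) holds unless $\liminf k\|h_k\|>0$. Fix $\beta\in\,]\eta,1[$ and put $m_k=m(h_k)$. By (R),

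$$h_{k+1}=M_{\lambda_k}h_k+\varepsilon_k,\qquad\|\varepsilon_k\|\le C(\|h_k\|^2+\eta^k)=o(r_k).$$

Lemma 4.1(i) gives

$$m_{k+1}\ge m_k-\|\varepsilon_k\|. \tag{C.1}$$

*Step 1.* There is $\theta<1$ such that, for large $k$, $m_k\le\frac34r_k$ implies $r_{k+1}\le\theta r_k$.

If $\beta^k\le r_k/10$, then $m_k\le\frac56\|h_k\|$, and Lemma 4.1(ii) gives $r_{k+1}\le(\max\{\theta_0,\beta\}+o(1))r_k$. Otherwise,

$$r_{k+1}\le\|h_k\|+\beta^{k+1}+\|e_k\|\le\Big(1-\frac{1-\beta}{10}+o(1)\Big)r_k.$$

*Step 2.* For large $k$, $m_k\ge r_k/2$ implies $m_{k+1}\ge r_{k+1}/2$.

If $m_k>\frac34r_k$, this follows from (C.1) and $r_{k+1}\le r_k$. Otherwise, (C.1) and Step 1 give

$$m_{k+1}\ge\big(\tfrac12-o(1)\big)r_k\ge\tfrac12\theta r_k\ge\tfrac12r_{k+1}.$$

*Step 3.* By Step 2, there are two cases. If $m_k<r_k/2$ for all large $k$, Step 1 gives $r_{k+1}\le\theta r_k$.

Otherwise $m_k\ge r_k/2>0$ for all large $k$. Then (C.1) gives $m_{k+1}\ge(1-o(1))m_k$, so $\eta^k=o(m_k^2)$. Using (C.1) again, $m_{k+1}\ge m_k-Cm_k^2$. Hence $1/m_{k+1}\le1/m_k+2C$, and $\|h_k\|\ge m_k\ge c/k$. □

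### C.2 Proof of Theorem 4.3(iii)

Under either hypothesis (B.5) holds, by Section C.1 or Section B. Choose $\beta\in\,]\eta,\rho[$. We have $h_{k+1}=M_\lambda h_k+o(r_k)$, and $M_\lambda$ is non-expansive. So for each fixed $j$,

$$h_{k+j}=M_\lambda^jh_k+o(r_k).$$

Let $(h,t)$ be a cluster point of $(h_k,\beta^k)/r_k$, so that $\|h\|+t=1$. Along the corresponding subsequence,

$$r_{k+j}/r_k\to\|M_\lambda^jh\|+\beta^jt.$$

By (B.5), this limit is at most $\theta^j$ for every $j$. Thus $h\in\Omega$.

Choose $j$ such that the supremum in the definition of $\rho_\lambda$ is less than $\rho^j$. Then $\limsup_kr_{k+j}/r_k<\rho^j$, which gives $r_k=O(\rho^k)$. □

### C.3 Proof of Corollary 4.4

By (ND), $\mathcal Y$ is a relative neighbourhood of $y^\star$ in $y^\star+(T^J+T^G)^\perp$. So primal growth holds with $y^\star$, by Lemma 2.3(i).

Parametrize the manifold of $J$ by $x(\xi)=x^\star+\xi+O(\|\xi\|^2)$, for small $\xi\in T^J$. The function $J(x(\xi))-J(x^\star)-\langle y^\star,x(\xi)-x^\star\rangle$ is $C^2$, nonnegative and zero at $0$. It is therefore $O(\|\xi\|^2)$. For $y$ near $y^\star$, the inequality $J^*(y)\ge\langle y,x(\xi)\rangle-J(x(\xi))$ gives

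$$J^*(y)-J^*(y^\star)-\langle x^\star,y-y^\star\rangle\ge\langle y-y^\star,\xi\rangle-C\|\xi\|^2.$$

Take $\xi=\mathrm P_{T^J}(y-y^\star)/(2C)$, and argue likewise for $G$. We obtain

$$\Psi_{x^\star}(y,w)\ge c\big(\|\mathrm P_{T^J}(y-y^\star)\|^2+\|\mathrm P_{T^G}(w-y^\star)\|^2+\|y-w\|^2\big).$$

The right side is at least $c\|\mathrm P_{T^J+T^G}(y-y^\star)\|^2$, which equals $c\,\mathrm{dist}^2(y,\mathcal Y)$ near $y^\star$. Thus (Q.2) holds.

Finally, $\Omega=\ker M^\infty$, so $\rho_\lambda=\rho(M_\lambda-M^\infty)$. Apply Theorem 4.3(iii). □

### C.4 Proof of Theorem 4.6

Choose a closed ball $U$ centred at $\hat z$ such that $2z'-z''\in\mathcal Z$ for all $z',z''\in\mathcal Z\cap U$. We first transport small residuals between these fixed points.

**Lemma C.1.** *For $z',z''\in\mathcal Z\cap U$ and all $h$,*

$$\|\Delta(z''+h/2)\|^2\le25\|h\|\,\|\Delta(z'+h)\|.$$

**Proof.** Write $z'=x'+y'$ and $z''=x''+y''$. Attach $x,y,v,w$ to $z'+h$, and put $\epsilon=E_{z'}(z'+h)\le\|h\|\|\Delta(z'+h)\|$.

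Since $2y'-y''\in\mathcal Y$, we have $\Phi_{y''}\le2\Phi_{y'}$. Likewise $\Psi_{x''}\le2\Psi_{x'}$. Let $\tilde x,\tilde v$ be the midpoints of $x,v$ with $2x''-x'\in\mathcal X$. Let $\tilde y,\tilde w$ be the midpoints of $y,w$ with $2y''-y'\in\mathcal Y$. By convexity,

$$\Phi_{y''}(\tilde x,\tilde v)+\Psi_{x''}(\tilde y,\tilde w)\le\epsilon.$$

We have $\tilde x+\tilde y=z''+h/2$ and $\tilde v-\tilde x=\tilde w-\tilde y=\Delta(z'+h)/2$. So the computation of Lemma 2.1 shows that the left side equals $a+b+\epsilon/4$, where

$$a=J(\tilde x)+J^*(\tilde y)-\langle\tilde x,\tilde y\rangle\ge0,\qquad b=G(\tilde v)+G^*(-\tilde w)+\langle\tilde v,\tilde w\rangle\ge0.$$

Thus $a,b\le\epsilon$.

Let $p=\mathrm{prox}_J(\tilde x+\tilde y)$. Adding the Fenchel–Young inequalities at $(\tilde x,\tilde x+\tilde y-p)$ and $(p,\tilde y)$ gives $\|p-\tilde x\|^2\le a$. In the same way, $\|\mathrm{prox}_G(\tilde v-\tilde w)-\tilde v\|^2\le b$. Since $\tilde v-\tilde w=\tilde x-\tilde y$, non-expansiveness yields

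$$\|\Delta(\tilde x+\tilde y)\|\le3\sqrt a+\sqrt b+\|\tilde v-\tilde x\|\le5\sqrt\epsilon.\qquad\square$$

Now let $\mathcal C$ be the zero cone of the directional derivative at $\hat z$. For $z\in U\setminus\mathcal Z$, write $z=p(z)+d(z)u(z)$ with $p(z)=\mathrm P_{\mathcal Z}z\in U$. Lemma C.1 has two consequences.

(a) There is $\varepsilon>0$ such that $d(z)\le\varepsilon$ and $\|\Delta(z)\|\le\varepsilon d(z)$ imply $\mathrm{dist}(u(z),\mathcal C)\le1/8$. Otherwise there would be points $z_i$ with $d(z_i)\to0$, $\Delta(z_i)=o(d(z_i))$ and $u(z_i)\to u\notin\mathcal C$. The lemma with $z'=p(z_i)$ and $z''=\hat z$ would give $u\in\mathcal C$.

(b) As $s\downarrow0$, $\Delta(p+su)=o(s)$ uniformly over $p\in\mathcal Z\cap U$ and $u\in\mathcal C$ with $\|u\|\le2$. This is the lemma with $z'=\hat z$, $z''=p$ and $h=2su$.

Call $z\in U\setminus\mathcal Z$ *slow* if $\|\Delta(z)\|\le\varepsilon d(z)$. The map $T=\mathrm{Id}+\lambda\Delta$ is non-expansive, preserves $U$ and does not increase $d$. Fix an integer $N_0\ge4/(\tau\varepsilon^2)$.

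We claim that if $N\ge N_0$, $z$ is slow, and $d(z)$ is small enough depending on $N$, then $T^Nz$ is slow and $d(T^Nz)\ge d(z)/2$. By (a) and (b), there is $q$ with $\|q-z\|\le d(z)/8$ and $2N\|\Delta(q)\|\le d(z)/4$. Hence

$$\|T^Nz-z\|\le2\|z-q\|+\|T^Nq-q\|\le d(z)/2.$$

This gives the bound on $d(T^Nz)$. The residuals $\|\Delta(T^jz)\|$ are nonincreasing, so (2.2) gives

$$\|\Delta(T^Nz)\|^2\le\frac{d(z)^2}{\tau N}\le\varepsilon^2d(T^Nz)^2.$$

The claim follows.

Since the error bound fails, there are slow points $z_0$ arbitrarily close to $\hat z$. If $z_0$ is close enough, every $z_{jN_0}$ is slow. As $d(z_k)\to0$, the claim applies eventually with any multiple $N$ of $N_0$. Hence $\limsup_kd(z_k)^{1/k}\ge2^{-1/N}$ for all such $N$, which excludes linear convergence. □

## D Proofs of Section 5

### D.1 Proof of Lemma 5.1

All four properties pass to separable sums, so we consider a single block. By scaling, we take the multiple of the nuclear norm to be $1$.

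**(i)** For polyhedral functions this is Hoffman's bound. For quadratic functions and their conjugates it is linear algebra.

For the semidefinite cone, put $S=-\bar y\succeq0$. The left side is $\langle X,S\rangle$ for $X\succeq0$. Split $X$ along $\ker S\oplus\mathrm{ran}\,S$. Then

$$\mathrm{tr}X_{22}\le C\langle X,S\rangle,\qquad\|X_{12}\|^2\le\mathrm{tr}X_{11}\,\mathrm{tr}X_{22}.$$

So $\mathrm{diag}(X_{11},0)\in\partial F^*(\bar y)$ is within $C\langle X,S\rangle^{1/2}$ of $X$. The conjugate differs only by a sign.

For the nuclear norm, write $\mathcal B(X)=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$ and $S=\frac12(\mathrm{Id}-\mathcal B(\bar y))\succeq0$. The singular value decomposition of $X$ gives $W\succeq0$ with off-diagonal block $X$ and trace $2\|X\|_*$. Thus $\langle W,S\rangle=\|X\|_*-\langle X,\bar y\rangle$. The previous case gives $W'\succeq0$ with $\langle W',S\rangle=0$ and $\|W-W'\|^2\le C\langle W,S\rangle$. Its off-diagonal block $X'$ satisfies $\|X'\|_*\le\frac12\mathrm{tr}W'=\langle X',\bar y\rangle$. Hence $X'\in\partial F^*(\bar y)$.

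For the indicator of the spectral norm unit ball, take $\bar y$ diagonal with positive entries $\sigma_1,\dots,\sigma_r$ followed by zeros. For $X$ in the ball, the left side is $\sum_{i\le r}\sigma_i(1-X_{ii})$. The $i$-th row and column of $X$ are within $\sqrt{2(1-X_{ii})}$ of the $i$-th unit vector. Compare $X$ with $\mathrm{diag}(\mathrm{Id}_r,X_{22})\in\partial F^*(\bar y)$.

**(ii)** The sets in question are polyhedra, isometric copies of semidefinite cones, or faces of the spectral norm ball. Each is described by a linear matrix inequality.

**(iii)** For quadratics and their conjugates, both sets are affine. For polyhedral functions, both conditions say that $(\bar y,-1)$ exposes the smallest face of the epigraph containing $(\bar x,F(\bar x))$. For the semidefinite cone, both say that the ranks of $\bar x$ and $\bar y$ are complementary. For the nuclear norm, both say that $\bar y$ has exactly $\mathrm{rank}\,\bar x$ unit singular values.

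**(iv)** Polyhedral and quadratic functions have piecewise affine proximity operators. The projector $f$ onto the semidefinite cone is strongly semismooth [23]: it is directionally differentiable and

$$f(z+h)-f(z)-f'(z+h;h)=O(\|h\|^2).$$

So $t\mapsto(f(z+th)-f(z))/t$ has derivative $O(\|h\|^2)$ almost everywhere on $]0,1]$. Integrating gives the expansion. The proximity operator of the nuclear norm at $X$ is twice the off-diagonal block of $f(\mathcal B(X)-\mathrm{Id})$. Conjugates follow from Moreau's identity. □

### D.2 Proof of Theorem 5.2

Condition (R) holds at every fixed point, by Lemma 5.1(iv). For $\bar y\in\mathcal Y$, put $A=\partial J^*(\bar y)$ and $B=\partial G^*(-\bar y)$, so that $A\cap B=\mathcal X$. By Lemma 5.1(i), on bounded sets

$$\Phi_{\bar y}(x,v)\ge c\big(\mathrm{dist}^2(x,A)+\mathrm{dist}^2(x,B)\big). \tag{D.1}$$

If $\mathrm{ri}A\cap\mathrm{ri}B\ne\emptyset$, or if $A$ and $B$ are polyhedra, then on bounded sets [3]

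$$\mathrm{dist}(x,A\cap B)\le C(\mathrm{dist}(x,A)+\mathrm{dist}(x,B)). \tag{D.2}$$

**(i)** Let $(\bar x,\bar y)$ satisfy (ND). Then $\bar y\in\mathrm{ri}\,\mathcal Y$, and Lemma 5.1(iii) gives $\bar x\in\mathrm{ri}A\cap\mathrm{ri}B=\mathrm{ri}\,\mathcal X$. By (D.1), (D.2) and duality, (Q.2) holds at $\bar x+\bar y\in\mathrm{ri}\,\mathcal Z$. Lemma 2.3(ii) gives (E).

**(ii)** Let the error bound hold at $\hat z=\hat x+\hat y\in\mathrm{ri}\,\mathcal Z$. We show that primal growth with $\hat y$ holds on every bounded set. The argument is the one behind the amenability of spectrahedra [20].

By Lemma 2.3(ii), $\Phi_{\hat y}(x,v)\ge c\,\mathrm{dist}^2(x,\mathrm{aff}\,\mathcal X)$ near $(\hat x,\hat x)$. This extends to any bounded set, by contracting the set towards $(\hat x,\hat x)$ with a fixed factor and using convexity.

Let $\delta=\Phi_{\hat y}(x,v)^{1/2}<\infty$ and $x'=\mathrm P_{\mathrm{aff}\mathcal X}(x)$. With (D.1) for $\bar y=\hat y$, the distances from $x'$ to $x$, to $A$ and to $B$ are all $O(\delta)$. Stack the matrix inequalities describing $A$ and $B$ into one map $\mathcal L$. Then $\mathcal X=\{\mathcal L\succeq0\}$ and $\mathcal L(x')\succeq-C\delta\,\mathrm{Id}$.

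If $\mathcal L(\hat x)\xi=0$, the affine function $\xi^T\mathcal L(\cdot)\xi$ is nonnegative on $\mathcal X$ and vanishes at $\hat x\in\mathrm{ri}\,\mathcal X$. So it vanishes on $\mathcal X$. Hence $\mathcal L(\cdot)\xi=0$ on $\mathcal X$, and therefore on its affine hull. Thus $\ker\mathcal L(\hat x)\subset\ker\mathcal L(x')$, and

$$\mathcal L(x')+C'\delta\,\mathcal L(\hat x)\succeq0$$

for a constant $C'$. The point $(x'+C'\delta\hat x)/(1+C'\delta)$ lies in $\mathcal X$, within $O(\delta)$ of $x$.

By duality, (Q.0) holds at every fixed point. Apply Theorem 4.3 and Lemma 2.3(i).

**(iii)** Necessity of (E) is Theorem 4.6. Under either uniqueness assumption, sufficiency follows from (ii). In the remaining case, $A$ and $B$ are polyhedra for $\bar y=y^\star$. So (D.1) and (D.2) give primal growth with $y^\star$. Hence (Q.1) holds, and Theorem 4.3(ii) applies. □

## E Proofs of Section 6

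### E.1 Proof of Theorem 6.1

**The problem.** On pairs $X=(A,B)$, use the orthonormal coordinates

$$\pi_1X=(A_{11},\sqrt2A_{12},B_{22}),\qquad\pi_2X=(B_{11},\sqrt2B_{12},A_{22}).$$

Put $\nu=(1,-4,5)$, $X^\star=(\mathrm{diag}(1,0),0)$, $S^\star=(0,\mathrm{diag}(1,0))$ and

$$V=\{X:\pi_1X\perp\nu,\ \pi_2X\in\mathbb R\nu\}.$$

Problem (6.1) minimizes $\langle S^\star,X\rangle$ over $X\succeq0$ in $X^\star+V$. The dual slacks are the $S\succeq0$ in $S^\star+V^\perp$. Exchanging the two blocks exchanges the two feasible sets.

A strictly feasible point is given by $A=\mathrm{diag}(1/2,1/20)$, $B_{11}=1/100$, $B_{12}=-\sqrt2/50$ and $B_{22}=1/10$. The solutions are

$$X=\big(\mathrm{diag}(1-5t,0),\mathrm{diag}(0,t)\big),\quad S=\big(\mathrm{diag}(0,s),\mathrm{diag}(1-5s,0)\big),\qquad s,t\in[0,\tfrac15].$$

They are strictly complementary for $0<s,t<1/5$.

**The iteration.** Let $z^\star=X^\star-S^\star$. Write $z=X-S$ with $X,S\succeq0$ orthogonal. Then

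$$\Delta(z)=-\mathrm P_{V^\perp}(X-X^\star)+\mathrm P_V(S-S^\star).$$

Set $a=\pi_1(z-z^\star)$, $b=-\pi_2(z-z^\star)$ and $u=(a,b)$. Assume $u$ is small and $a_3,b_3>0$.

In the coordinates $(W_{11},\sqrt2W_{12},W_{22})$, the first block of $z$ is $(1+a_1,a_2,-b_3)$. Its negative eigenvalue is $-b_3-a_2^2/2+O(\|u\|^3)$, with unit eigenvector $(-a_2/\sqrt2,1)+O(\|u\|^2)$. So the first block of $S$ is

$$(0,\,-a_2b_3,\,b_3+a_2^2/2)+O(\|u\|^3).$$

The second block of $X$ is given by the same formula with $a$ and $b$ exchanged. Put $q(a,b)=(0,-a_2b_3,b_2^2/2)$. Up to $O(\|u\|^3)$,

$$\begin{aligned}\pi_1(X-X^\star)&=a+q(a,b),&\pi_1(S-S^\star)&=q(a,b),\\ \pi_2(X-X^\star)&=q(b,a),&\pi_2(S-S^\star)&=b+q(b,a).\end{aligned}$$

Let $\Pi$ be the projector onto $\nu^\perp\times\nu^\perp$, and let $Q(u)=(q(a,b),q(b,a))$. One DR step reads

$$u^+=\Pi u+(2\Pi-\mathrm{Id})Q(u)+O(\|u\|^3). \tag{E.1}$$

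**An attracting direction.** Let $\bar a=(21,14,7)\perp\nu$ and $\bar u=(\bar a,\bar a)$. Since

$$q(\bar a,\bar a)=(0,-98,98)=-\bar a+21\nu,$$

we have $\Pi Q(\bar u)=-\bar u$.

Let $L$ be the restriction of $\Pi\,\mathrm DQ(\bar u)$ to $\mathrm{ran}\,\Pi$. It preserves the two planes $\{(\alpha,\pm\alpha):\alpha\perp\nu\}$. In the coordinates $(\alpha_2,\alpha_3)$, it acts on them as

$$\frac1{42}\begin{pmatrix}26&20\\20&17\end{pmatrix}\begin{pmatrix}-7&\mp14\\\pm14&0\end{pmatrix}.$$

Both matrices have trace $-13/3$ and determinant $14/3$, hence eigenvalues $-2$ and $-7/3$. Let $|\cdot|$ be the maximum norm in an eigenbasis of $L$. For $k\ge2$, the map $\mathrm{Id}+(\mathrm{Id}+L)/k$ has norm $1-1/k$.

**Convergence.** Number the iterates from a large index $k_0$, and write

$$ku_k=\bar u+\zeta_k+\zeta_k',\qquad\zeta_k\in\mathrm{ran}\,\Pi,\quad\zeta_k'\in\ker\Pi.$$

While $\|\zeta_k\|+\|\zeta_k'\|\le1$, we have $a_3,b_3>0$. So (E.1) applies and gives $\|\zeta_{k+1}'\|\le C_0/(k+1)$, together with

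$$\zeta_{k+1}=\zeta_k+\tfrac1k(\mathrm{Id}+L)\zeta_k+O\Big(\frac{\|\zeta_k\|^2+\|\zeta_k'\|}k+\frac1{k^2}\Big).$$

The constants do not depend on $k_0$. Hence, for a small fixed $\delta>0$, the bounds $|\zeta_k|\le\delta$ and $\|\zeta_k'\|\le C_0/k$ imply

$$|\zeta_{k+1}|\le\Big(1-\frac1{2k}\Big)|\zeta_k|+\frac C{k^2}.$$

If $k_0$ is large and $k_0\ge2C/\delta$, both bounds persist by induction, and the last inequality forces $\zeta_k\to0$.

The strict bounds at $k_0$ define a nonempty open set of starting points. From each of them, $k\|u_k\|\to\|\bar u\|=14\sqrt7$. Shifting the index does not change this limit. □

### E.2 Proof of Theorem 6.2

**The problem.** The first term $\phi$ of $J$ is convex and $C^1$. On the parabola $q=-p^2/2$,

$$J=\tfrac12|p|^{8/3}+\tfrac12|p|^{10/3}+\tfrac18p^4,\qquad\partial J=\nabla\phi+[0,1]\,(p,1).$$

So $J$ is partly smooth at $0$ relative to this parabola. The function $G$ is partly smooth relative to its domain.

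On $\{q=0\}$, the sum is $\frac12|p|^{8/3}+\frac12p^2$. Thus $\mathcal X=\{0\}$ and $\mathcal Y=\{0\}\times[0,1]$, and $\hat y=(0,1/2)$ satisfies (ND).

For $x=(p,q)$, the inequality $t_+\ge t/2$ gives $\Phi_{\hat y}(x,v)\ge p^2/4+q^2/2$. Also,

$$J^*(y)\ge\sup_q\big(y_2q-J(0,q)\big)\ge\tfrac12\mathrm{dist}^2(y_2,[0,1]),$$

and $G^*(-w)$ is the indicator of $\{w_1=0\}$. Hence $\Psi_0(y,w)\ge\frac12\mathrm{dist}^2(y,\mathcal Y)$, and (Q.1) holds.

**The iteration.** Here $z+\Delta(z)=(x_1,y_2)$. Let $z=(p,-s)$ belong to the region

$$0<p\le1/50,\qquad p^{4/3}\le s\le2p^{4/3}.$$

By the intermediate value theorem, there are $\tilde p\in\,]0,p[$ and $\tilde s$ with

$$\tilde s=\tfrac12(s+\tilde p^{4/3}),\qquad p=\tilde p+\tfrac43\tilde s\,\tilde p^{1/3}.$$

In particular $\tilde p^{4/3}\le\tilde s\le s$. Put $x=(\tilde p,\tilde s-s)$. Then $\nabla\phi(x)=(\frac43\tilde s\,\tilde p^{1/3},-\tilde s)=z-x$. Moreover,

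$$s-\tilde s\ge\tfrac12(p^{4/3}-\tilde p^{4/3})\ge\tfrac23\tilde p^{1/3}(p-\tilde p)\ge\tfrac89\tilde p^2.$$

So the second term of $J$ vanishes near $x$. Therefore $x=\mathrm{prox}_J(z)$, and the next iterate is $(\tilde p,-\tilde s)$.

The defining equations give

$$\tfrac43\tilde p^{5/3}\le p-\tilde p\le\tfrac83p^{5/3}. \tag{E.2}$$

Since $p\le1/50$, this implies $\tilde p\ge\frac79p$. Hence

$$\tilde s\le\big((9/7)^{4/3}+\tfrac12\big)\tilde p^{4/3}\le2\tilde p^{4/3},$$

and the region is invariant.

By (E.2) and $\tilde p\ge\frac79p$, the increments $p_{k+1}^{-2/3}-p_k^{-2/3}$ lie between two positive constants. So $p_k$, and with it $\|z_k\|$, has exact order $k^{-3/2}$. □
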